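# Transitive closure of unary automatic relations from one matrix identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cain and Ruškuc proved that the transitive closure of a unary FA-presentable binary relation is regular in the same presentation. We give a self-contained proof of less than a page. A relation on ℕ is regular exactly when cutting its adjacency matrix at all possible places produces only finitely many different pieces. One block-matrix identity shows that this property passes to the transitive closure.

## 1. Introduction

Let $\mathbb N=\{0,1,2,\dots\}$ and identify $x\in\mathbb N$ with the word $a^x$. With $\diamond$ as the padding symbol, put
$$b=(\diamond,a),\qquad c=(a,\diamond),\qquad d=(a,a).$$
The *code* (or convolution) of a pair $(x,y)$ is $d^x b^{y-x}$ if $x\le y$, and $d^y c^{x-y}$ if $x\ge y$. A relation $R\subseteq\mathbb N^2$ is *regular* if the set $L(R)$ of codes of its pairs is a regular language. We write $R^+$ for its transitive closure and $R^*$ for its reflexive transitive closure.

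**Theorem.** *If $R\subseteq\mathbb N^2$ is regular, then so are $R^+$ and $R^*$.*

This is the main theorem of Cain and Ruškuc [4, Theorems 4.1 and 4.6]. They state it for structures with an injective presentation on $a^*$. Corollary 1 below gives that formulation, for arbitrary unary presentations.

### Known proofs

**Pumping.** Blumensath [2] treated unary functions, and Khoussainov, Liu and Minnes [8] treated undirected graphs of finite degree. For the general case, Cain and Ruškuc [4] develop a calculus of pumping diagrams. They then prove four lemmas, involving bounds on path lengths, an auxiliary automaton, and an induction with nested cases that reroutes paths. They give the proof for $R^*$ and remark that the one for $R^+$ is slightly more technical.

**Logic.** The shortest previous route known to me uses weak monadic second-order logic over $(\mathbb N,\mathrm{succ})$. One translates the automaton for $R$ into a formula and expresses reachability by quantifying over sets. One then translates back using the theorem of Büchi [3] and Elgot [7]. The logical approach to reachability in unary automatic graphs is recorded in the introduction of [8].

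This derivation is brief because the cited theorem contains the difficulty: it says that every relation definable in this logic is regular. Its proof uses automata over enlarged alphabets and an induction on formulas, with projection, removal of padding, and determinisation.

**Prefix rewriting.** Regular relations on $\mathbb N$ are the one-letter case of the regular prefix, or prefix-recognisable, relations [1, 5]. The theorem therefore also follows from the closure of that larger class under transitive closure [5].

### What is new

The contribution is the proof in Section 2. It consists of a restatement of regularity and one identity. It uses no pumping, periodicity, logic, nondeterminism or closure under composition. Its only input from automata theory is the Myhill–Nerode criterion, whose two-sentence proof is included. It treats $R^+$ and $R^*$ together, and it gives an explicit bound on the number of states.

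The ingredients are classical. Identity (1) is a form of the block formula for the star of a matrix; see Conway [6]. The idea of summarising all excursions across a cut by a finite table comes from Shepherdson's treatment of two-way automata [11]. The observation that makes the proof short is that, over one letter, the residuals of $L(R)$ can be read directly off the blocks of $R$. I have not seen the theorem proved this way.

## 2. The proof

The *residual* of a language $L$ by a word $w$ is $\{v: wv\in L\}$. The Myhill–Nerode criterion [10] says that $L$ is regular if and only if it has finitely many residuals. Indeed, the state that a deterministic automaton reaches on $w$ determines the residual by $w$. Conversely, the residuals themselves form the states of a deterministic automaton for $L$.

We regard relations as directed graphs and as Boolean matrices, so that sum is union and product is composition. For $n\in\mathbb N$, *cut $R$ at $n$*, separating the indices below $n$ from the rest:
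$$
R=\begin{pmatrix}A_n&B_n\\ C_n&D_n\end{pmatrix}.
$$
Inside the blocks, renumber $n,n+1,\dots$ as $0,1,\dots$. Thus, for $x,y<n$ and $i,j\in\mathbb N$,
$$
B_n(x,j)=R(x,n+j),\qquad C_n(i,y)=R(n+i,y),\qquad D_n(i,j)=R(n+i,n+j).
$$
Letting $n$ range over $\mathbb N$, define

- $\mathcal B$ to be the set of all rows of the matrices $B_n$;
- $\mathcal C$ to be the set of all columns of the matrices $C_n$;
- $\mathcal D$ to be the set of all matrices $D_n$.

Call the members of these three sets the *pieces* of $R$.

**Lemma.** *A relation $R\subseteq\mathbb N^2$ is regular if and only if it has finitely many pieces.*

*Proof.* A prefix of a code has one of the following three forms, where $n$ is the length of the prefix.

| Prefix | Residual of $L(R)$ | Piece encoded by the residual |
|---|---|---|
| $d^x b^{n-x}$ with $x<n$ | $\{b^j : B_n(x,j)=1\}$ | row $x$ of $B_n$ |
| $d^y c^{n-y}$ with $y<n$ | $\{c^i : C_n(i,y)=1\}$ | column $y$ of $C_n$ |
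| $d^n$ | $L(D_n)$ | $D_n$ |

In each line, the residual and the piece determine each other. All other words have empty residual. Now apply the Myhill–Nerode criterion. ∎

*Proof of the Theorem.* By the Lemma, the sets $\mathcal B,\mathcal C,\mathcal D$ of pieces of $R$ are finite. Cut at any $n$, drop the subscripts, and call the vertices below $n$ *low* and the others *high*. Let $X$ be the upper left $n\times n$ block of $R^*$. Then
$$
R^+=\begin{pmatrix}\cdot& XBD^*\\ D^*CX&\quad D^++D^*(CXB)D^*\end{pmatrix},\tag{1}
$$
where the dot marks a block we do not need.

To see this, split a walk from low to high at its last low vertex, and a walk from high to low at its first low vertex. A walk from high to high either stays high, or splits at its first and last low vertices. Conversely, each term in (1) describes walks with at least one edge.

**Whatever $X$ is**, every row of $XB$ is a sum of members of $\mathcal B$, every column of $CX$ is a sum of members of $\mathcal C$, and
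$$
CXB=\sum_{(u,v)\in X}(\text{column $u$ of $C$})(\text{row $v$ of $B$})
$$
is a sum of products $\gamma\beta$ with $(\gamma,\beta)\in\mathcal C\times\mathcal B$. A Boolean sum depends only on the set of its terms. So, by (1), every piece of $R^+$ is determined by a matrix $D\in\mathcal D$ together with a subset of $\mathcal B$, of $\mathcal C$, or of $\mathcal C\times\mathcal B$.

These sets are finite and do not depend on $n$. Hence $R^+$ has finitely many pieces, and it is regular by the Lemma. For $R^*$, replace $D^+$ by $D^*$ in (1). ∎

The block $X$ records walks that may cross the cut many times and travel arbitrarily far beyond it. The pumping proof has to bound and reroute such walks. Here $X$ only selects terms from fixed finite sets, so we need to know nothing about it.

## 3. Consequences

A *unary FA-presentation* of a relational structure $\mathcal S$ consists of a regular set $K\subseteq a^*$ and a surjection $\phi$ from $K$ onto the domain of $\mathcal S$. It is required that the preimage $\Lambda(\rho)$ under $\phi$ be regular whenever $\rho$ is equality or a relation of $\mathcal S$. For binary $\rho$, this preimage is
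$$\Lambda(\rho)=\{(x,y)\in K^2:(\phi(x),\phi(y))\in\rho\}.$$

The next statement contains Theorems 4.1 and 4.6 and Corollary 4.7 of [4]. It does not require that $\phi$ be injective or that $K=a^*$.

**Corollary 1.** *Let $(K,\phi)$ be a unary FA-presentation of $\mathcal S$, and let $\rho$ be a binary relation of $\mathcal S$. Then $(K,\phi)$ also presents $\mathcal S$ augmented by $\rho^+$, by $\rho^*$, and by the equivalence relation generated by $\rho$.*

*Proof.* Every $\Lambda(\rho)$-walk maps to a $\rho$-walk. Conversely, a $\rho$-walk of positive length from $\phi(x)$ to $\phi(y)$ lifts to a $\Lambda(\rho)$-walk from $x$ to $y$: choose any preimages of its interior vertices. Hence $\Lambda(\rho^+)=\Lambda(\rho)^+$, which is regular by the Theorem. So is $\Lambda(\rho^*)=\Lambda(\rho^+)\cup\Lambda(=)$.

The equivalence relation generated by $\rho$ is $(\rho\cup\rho^{-1})^*$. The same argument applies to it, since inverting a relation only exchanges the letters $b$ and $c$ in its codes. ∎

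Counting the pieces also makes the result effective.

**Corollary 2.** *Suppose $L(R)$ is accepted by a complete deterministic automaton with $s$ states. Then each of $L(R^+)$ and $L(R^*)$ is accepted by one with at most*
$$N=s\,\bigl(2^{s^2}+2^{s+1}\bigr)+1$$
*states. Such automata can be computed from the given one.*

*Proof.* The language $L(R)$ has at most $s$ residuals, so the table gives $|\mathcal B|,|\mathcal C|,|\mathcal D|\le s$. By the proof of the Theorem, each closure has at most $s2^s+s2^s+s2^{s^2}$ pieces. Allowing for the empty residual gives the bound.

To compute an automaton for $R^+$, list all deterministic automata over $\{b,c,d\}$ with at most $N$ states. Keep those that accept $L(T)$ for some transitive relation $T\supseteq R$. This test is decidable, because inclusion of regular languages is decidable and regular relations are effectively closed under composition [9]. The relation $R^+$ is among those kept, and it is the least of them under inclusion. For $R^*$, also require that $T$ be reflexive. ∎

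The bound in Corollary 2 is not claimed to be sharp.

## References

1. D. Angluin and D. N. Hoover, Regular prefix relations, *Math. Systems Theory* 17 (1984), 167–191.
2. A. Blumensath, *Automatic Structures*, Diploma thesis, RWTH Aachen, 1999.
3. J. R. Büchi, Weak second-order arithmetic and finite automata, *Z. Math. Logik Grundlagen Math.* 6 (1960), 66–92.
4. A. J. Cain and N. Ruškuc, Unary FA-presentable binary relations: transitivity and classification results, arXiv:1303.0214, 2013.
5. D. Caucal, On infinite transition graphs having a decidable monadic theory, *Theoret. Comput. Sci.* 290 (2003), 79–115.
6. J. H. Conway, *Regular Algebra and Finite Machines*, Chapman and Hall, 1971.
7. C. C. Elgot, Decision problems of finite automata design and related arithmetics, *Trans. Amer. Math. Soc.* 98 (1961), 21–51.
8. B. Khoussainov, J. Liu and M. Minnes, Unary automatic graphs: an algorithmic perspective, *Math. Structures Comput. Sci.* 19 (2009), 133–152; arXiv:0809.3330.
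9. B. Khoussainov and A. Nerode, Automatic presentations of structures, in *Logic and Computational Complexity*, LNCS 960, Springer, 1995, 367–392.
10. A. Nerode, Linear automaton transformations, *Proc. Amer. Math. Soc.* 9 (1958), 541–544.
11. J. C. Shepherdson, The reduction of two-way automata to one-way automata, *IBM J. Res. Develop.* 3 (1959), 198–200.
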